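# Willmore Minmax Spheres without Viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract :** *We give a short proof, in every codimension, of Rivière's theorem that each minmax value of the Willmore energy on immersed spheres is realized by a finite bubble tree of Willmore spheres. The energy is not regularized. We take Palais–Smale sequences for a Finsler structure in which large rotations are cheap, and we test them against conformal variations. A single estimate gives strong convergence, smoothness of the limits and the absence of neck energy.*

**Math. Class. 49Q10, 53A30, 58E30, 35J46**

## I. Introduction

### I.1 The Willmore minmax problem for spheres.

The Willmore energy of an immersion $\Phi$ of a surface into $\mathbb R^m$ is
$$W(\Phi)=\int|H|^2\,dvol_{g_\Phi},\qquad H=\tfrac12\Delta_{g_\Phi}\Phi ,$$
where $g_\Phi$ is the induced metric. Smooth immersions that are critical for compactly supported variations are called *Willmore*. Conformal invariance makes it hard to find the unstable ones by variational methods, since energy can concentrate at many scales and can disappear between them.

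Rivière overcame this difficulty for spheres in [Ri3]. He adds to $W$ a quartic term in $H$ and an Onofri energy, with small coefficients that depend on a viscosity parameter. He proves the Palais–Smale condition for the sum and selects good parameters by Struwe's monotonicity argument. He then establishes a uniform $\varepsilon$-regularity theorem and an energy quantization theorem. For this, the conservation laws of [Ri1] and the Lorentz space neck analysis of Bernard and Rivière [BR2] have to be redone for the perturbed equation.

For sequences of exact Willmore surfaces, the energy identity has since received shorter proofs by three-circle inequalities (Li and Yin [LY]; see also Li and Qi [LQ]). A minmax procedure, however, supplies only approximate solutions. For Palais–Smale sequences of $W$ itself, [BR1] and [Ri2] show that weak limits solve the conformally constrained Willmore equation, but they give no energy identity. We know of no earlier proof of the minmax theorem that avoids the viscous approximation.

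### I.2 Conformal variations.

The following picture motivates our proof and is not used in it. A long neck can store energy by letting its tangent plane turn slowly through a large angle (compare [LR], [LYZ]). On a sphere every neck separates. One can therefore unbend the neck and let everything behind it rotate rigidly. This variation is large in the usual norms, so the usual Palais–Smale condition does not detect it.

We write a variation $w$ as $dw=\Omega\,d\Phi$, with $\Omega$ a field of $m\times m$ matrices. We measure it by the Dirichlet norm of $\Omega$ and by the distance from $\Omega$ to the infinitesimal similarities. The size of $\Omega$ itself enters only with a very small weight. This Finsler structure is still complete, so the classical deformation argument applies.

On a disc or an annulus with little curvature, a Neumann series produces a conformal variation with a prescribed effect on $H$. Cutting it off to an infinitesimal similarity gives the main estimate, Lemma III.2.

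### I.3 The main result.

Let $\mathcal E$ be the space of $W^{2,4}$ immersions of $S^2$ into $\mathbb R^m$, with the $W^{2,4}$ topology. We call a nonempty family $\mathcal A$ of nonempty subsets of $\mathcal E$ *admissible* if every homeomorphism of $\mathcal E$ isotopic to the identity preserves it. This includes the admissible families of [Ri3].

**Theorem I.1 [Minmax Willmore Spheres].** *Let $m\ge3$, let $\mathcal A$ be admissible, and let*
$$\beta_0:=\inf_{A\in\mathcal A}\ \sup_{\Phi\in A}W(\Phi)<+\infty .$$
*There are finite sets $S_1,\dots,S_d\subset S^2$ and smooth conformal Willmore immersions $\xi_i:S^2\setminus S_i\to\mathbb R^m$, with square integrable second fundamental forms, such that*
$$\beta_0=\sum_{i=1}^dW(\xi_i).\tag{I.1}$$

*They form the bubble tree of a sequence of smooth conformal immersions $\Phi_k$ of $S^2$ with $W(\Phi_k)\to\beta_0$. That is, there are Möbius maps $f^i_k$ of $S^2$ and similarities $T^i_k$ of $\mathbb R^m$ such that*
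$$T^i_k\circ\Phi_k\circ f^i_k\to\xi_i\quad\text{strongly in }W^{2,2}_{loc}(S^2\setminus S_i),$$
*and for any compact sets $E_i\subset S^2\setminus S_i$ the sets $f_k^i(E_i)$ are eventually disjoint.*

*Moreover, a suitable inversion $\hat\xi_i$ of each $\xi_i$ extends to a branched conformal $W^{2,2}$ immersion of $S^2$, Willmore outside $S_i$, and*
$$\beta_0=\sum_{i=1}^dW(\hat\xi_i)-4\pi N,\qquad N\in\{0,1,2,\dots\}.\tag{I.2}$$
$\square$

Identity (I.2) is the main theorem of [Ri3]. Its application to eversions follows as well.

**Corollary I.1 [Sphere Eversion].** *The same conclusions hold when $\mathcal A$ is a homotopy class of paths of $C^2$ immersions into $\mathbb R^3$ joining the two orientations of the round sphere.* $\square$

**Remark I.1.** Apart from textbook facts, the proof uses only the five results stated in the Appendix. None of them involves the Willmore equation. In particular, we quote no regularity or quantization theorem for that equation. $\square$

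**Remark I.2.** Several ideas come from earlier work.

- The deformation argument is that of Palais [Pal]. Weakening a norm while keeping it complete goes back to Cerami [Ce].
- In $\mathbb R^3$, conformal deformations are described by a Dirac equation whose potential is the change of the mean curvature half-density [KPP], [BP]. System (III.1) is an infinitesimal analogue in any codimension. It exploits the same symmetries as the conservation laws of [Ri1].
- Inverting a system by means of a small commutator follows [CFL].
- Fenchel's theorem is applied to collars in [Ri3].
- Bubbles are selected by a concentration function, as in [BC] and [Par]. The final inversion follows [KL].

The viscous approximation also yields information on the Morse index and the second residue of the bubbles [Mi], [MR]. We do not address these later refinements. $\square$

## II. The space of immersions and the first variation.

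We identify $S^2$ with $\mathbb C\cup\{\infty\}$, with metric $g_{S^2}=(1+|z|^2)^{-2}|dz|^2$. We write $D_r(b)$ for Euclidean discs, and $D_r=D_r(0)$. Let
$$X=C^1\cap W^{2,2}(S^2,\mathbb R^m),\qquad Y=C^0\cap W^{1,2}(S^2,\mathbb R^{m\times m}).$$
Smooth maps are dense in the Banach space $X$, and $Y$ is a Banach algebra. The immersions form an open set $\mathcal M\subset X$ containing $\mathcal E$. The functional $W$ is $C^1$ on $\mathcal M$, because its integrand is quadratic in the second derivatives, with coefficients smooth in the first derivatives.

For $\Phi\in\mathcal M$, let $\mathbb I$ be the second fundamental form and put $\mu_\Phi=|\mathbb I|^2dvol_{g_\Phi}$. Let $d\Phi^+$ be the left inverse of $d\Phi$ that vanishes on normal vectors. We say that $\Omega\in Y$ *represents* $w\in X$ at $\Phi$ if
$$dw=\Omega\,d\Phi .$$
For example, $dw\,d\Phi^+$ represents $w$. We denote by $\Omega^\circ$ the trace-free symmetric part of $\Omega$. It vanishes exactly on $\mathfrak g=\mathbb R\,\mathrm{Id}\oplus\mathfrak{so}(m)$.

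**Definition II.1.** Let $\delta>0$ and $M\ge1$. An immersion $\Phi$ is *$(\delta,M)$-critical* if, whenever $\Omega$ represents $w$,
$$|dW_\Phi(w)|\le\delta\Big(\|\Omega^\circ\|_\infty+\|d\Omega\|_{L^2(g_\Phi)}+M^{-1}\|\Omega\|_\infty\Big).$$
This property is invariant under reparametrizations, and under translations and dilations of $\mathbb R^m$. $\square$

For the rest of Section II and in Section III, $\Phi$ is a smooth conformal immersion of $S^2$ with
$$\mu_\Phi(S^2)=4W(\Phi)-8\pi\le\Lambda .$$
The equality is the Gauss–Bonnet formula. The constants $C$, $\varepsilon\in(0,1)$ and $n_0$ depend only on $m$ and $\Lambda$. In the coordinate $z=x_1+ix_2$ we put
$$\partial_j\Phi=e^\lambda e_j\quad(|e_j|=1),\qquad U=e^\lambda H,\qquad a=e^\lambda|\mathbb I| .$$
Then $W=\int|U|^2dx^2$, $\mu_\Phi=a^2dx^2$, $|U|\le a$ and $\Delta\Phi=2e^\lambda U$.

### II.1 The first variation.

**Lemma II.1.** *We have*
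$$dW_\Phi(w)=\int_{\mathbb C}\big(H\cdot\Delta w+F\cdot\nabla w\big)\,dx^2,\tag{II.1}$$
*where*
$$F\cdot\nabla w=|H|^2\,\nabla\Phi\cdot\nabla w-2e^{-2\lambda}\sum_{i,j}(H\cdot\partial_{ij}\Phi)(\partial_i\Phi\cdot\partial_jw).$$
*If $\Omega$ represents $w$, then*
$$\Big|dW_\Phi(w)-\int U\cdot(\partial_1\Omega\,e_1+\partial_2\Omega\,e_2)\,dx^2\Big|\le C\int|U|\,a\,|\Omega^\circ|\,dx^2.\tag{II.2}$$

**Proof of Lemma II.1.** Along $\Phi+tw$ we have $\dot g_{ij}=\partial_i\Phi\cdot\partial_jw+\partial_j\Phi\cdot\partial_iw$. The volume form varies by the factor $\frac12\operatorname{tr}_g\dot g$. Differentiating $2H=g^{ij}(\partial_{ij}\Phi-\Gamma^l_{ij}\partial_l\Phi)$ and using that $H$ is normal, we get
$$2H\cdot\dot H=H\cdot\Delta_gw+\dot g^{ij}\,H\cdot\partial_{ij}\Phi,\qquad \dot g^{ij}=-e^{-4\lambda}\dot g_{ij}.$$
This gives (II.1).

Now insert $\partial_jw=\Omega\,\partial_j\Phi$. The terms in which $\Omega$ is differentiated are those on the left of (II.2). The others are
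$$2\,U\cdot\Omega U+|U|^2\sum_je_j\cdot\Omega e_j-2\sum_{i,j}(H\cdot\partial_{ij}\Phi)\,e_i\cdot\Omega e_j .$$
This expression vanishes for antisymmetric $\Omega$. It also vanishes for $\Omega=\mathrm{Id}$, since $H\cdot\Delta\Phi=2|U|^2$. Hence it is bounded by $C|U|\,a\,|\Omega^\circ|$. $\square$

### II.2 The conformal factor.

Let
$$Q_j=\{2^{-j-1}\le|z|\le2^{-j}\},\qquad O_n=\{2^{-n-1}<|z|<1\},\qquad O_\infty=D_1 .$$
Define $\ell_j>0$ by taking $\log\ell_j$ to be the mean of $\log(|z|e^\lambda)$ on the circle $|z|=2^{-j}$.

**Lemma II.2.** *The following holds for $\varepsilon$ small and $n_0$ large.*

*i) If $\mu_\Phi(D_{2r}(b))\le1$, then on $D_r(b)$ the oscillation of $\lambda$ and the $L^2$ norms of $\nabla\lambda,\nabla e_1,\nabla e_2$ are at most $C$. If $\mu_\Phi(O_n)\le1$ and $1\le j<n$, the same bounds hold on $Q_j$, and $C^{-1}\ell_j\le|z|e^\lambda\le C\ell_j$ there.*

*ii) If $n_0\le n<\infty$ and $\mu_\Phi(O_n)\le\varepsilon$, then the ratios $\ell_{j+1}/\ell_j$, $0\le j\le n$, are either all at least $\sqrt2$ or all at most $1/\sqrt2$.*

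**Proof of Lemma II.2.** By the Gauss equation, $\kappa=-\Delta\lambda$ satisfies $|\kappa|\le a^2$. Since $\lambda+\log(1+|z|^2)$ is smooth on $S^2$, we have $\kappa=O(|z|^{-4})$ and $\nabla\lambda\to0$ at infinity. Therefore
$$\nabla\lambda(z)=-\frac1{2\pi}\int_{\mathbb C}\frac{z-y}{|z-y|^2}\,\kappa(y)\,dy^2.\tag{II.3}$$

i) Rescale $D_{2r}(b)$ to $D_1$, and dilate $\Phi$ so that $\lambda$ has mean zero there. By (II.3) and Poincaré's inequality, $\|\lambda\|_{L^1(D_1)}\le C$. Now apply Theorem A.1 and the pointwise bound $|\nabla e_j|\le C(|\nabla\lambda|+a)$. The statement on $Q_j$ follows by covering it with a bounded number of discs.

ii) The derivative with respect to $\log r$ of the mean of $\log(|z|e^\lambda)$ on $\partial D_r$ is
$$\gamma(r)=1-\frac1{2\pi}\int_{D_r}\kappa .$$
For $2^{-n-1}\le r\le1$ it differs from $\gamma_0=\gamma(2^{-n-1})$ by at most $\varepsilon$. It therefore suffices to prove $|\gamma_0|\ge3/4$.

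Let $Q=Q_{\lfloor n/2\rfloor}$. By (II.3),
$$z\cdot\nabla\lambda(z)=-\frac1{2\pi}\int\operatorname{Re}\frac z{z-y}\;\kappa(y)\,dy^2 .$$
For $z\in Q$, the kernel is $1+O(2^{-n/2})$ when $|y|\le2^{-n-1}$, and $O(2^{-n/2})$ when $|y|\ge1$. For every $y$, the mean of its absolute value over $z\in Q$ is at most $C$. Hence the mean over $Q$ of $|1+z\cdot\nabla\lambda-\gamma_0|$ is at most $C\varepsilon+C2^{-n/2}$.

The closed curve $\Phi(\partial D_r)$ has geodesic curvature form $(1+z\cdot\nabla\lambda)\,d\theta$. Its total curvature in $\mathbb R^m$ is at least $2\pi$ by Fenchel's theorem, so
$$2\pi\le\int_{\partial D_r}\big(|1+z\cdot\nabla\lambda|+|z|\,a\big)\,d\theta .$$
Averaging over the circles in $Q$ gives $1\le|\gamma_0|+C\sqrt\varepsilon+C2^{-n/2}$, which suffices. $\square$

## III. Conformal variations.

### III.1 Prescribing the variation of the mean curvature.

**Lemma III.1.** *Let $1\le n\le\infty$ and $\mu_\Phi(O_n)\le\varepsilon$, with $\varepsilon$ small. To each bounded measurable normal field $h$ on $O_n$ one can associate $\Omega\in W^{1,4}(D_1,\mathfrak g)$ such that*
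$$\partial_1\Omega\,e_1+\partial_2\Omega\,e_2=h,\qquad d(\Omega\,d\Phi)=0\qquad\text{in }O_n,\tag{III.1}$$
*and, with the norms of $\Omega$ taken on $D_1$,*
$$\|\Omega\|_{4}\le C\|h\|_{4/3},\qquad\|\nabla\Omega\|_2\le C\|h\|_2,\qquad\|\Omega\|_\infty\le C\|h\|_\infty.\tag{III.2}$$

*Suppose moreover that $n=\infty$ and that $(\Phi_k,h_k)$ is a sequence of such data. If the frames $(e_1,e_2)$ of $\Phi_k$ converge almost everywhere and $h_k\rightharpoonup0$ in $L^2$, then $\Omega_k\to0$ in $L^4(D_1)$.*

**Proof of Lemma III.1.** Put $\mathbf e=e_1-ie_2$. Taking real and imaginary parts shows that (III.1) is the single equation
$$2\,(\partial_{\bar z}\Omega)\,\mathbf e=h.\tag{III.3}$$

Extend the scalar product bilinearly to $\mathbb C^m$, so that $\mathbf e\cdot\mathbf e=0$ and $\mathbf e\cdot\bar{\mathbf e}=2$. Write $(u\wedge v)x=(v\cdot x)u-(u\cdot x)v$. With $\mathcal N$ the complexified normal space, we have
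$$\mathfrak g\otimes\mathbb C=V\oplus\overline V\oplus\mathfrak{so}(\mathcal N),\qquad V=(\mathcal N\wedge\bar{\mathbf e})\oplus\mathbb C\,(2\,\mathrm{Id}+\mathbf e\wedge\bar{\mathbf e}).$$
Let $\Pi$ be the projection onto $V$ in this decomposition. Elements of $V$ annihilate $\bar{\mathbf e}$, so elements of $\overline V\oplus\mathfrak{so}(\mathcal N)$ annihilate $\mathbf e$. Also $(h\wedge\bar{\mathbf e})\mathbf e=2h$. Thus (III.3) follows from
$$\Pi\,\partial_{\bar z}\Omega=\tfrac14\,h\wedge\bar{\mathbf e}.\tag{III.4}$$

The projection $\Pi$ is a smooth function of the oriented tangent plane, so $|\nabla\Pi|\le Ca$. We extend $\Pi|_{O_n}$ to a matrix-valued map $\tilde\Pi$ on $\mathbb C$. To do so, reflect across each boundary circle, and use a cut-off to pass from the reflected map to its mean on the adjacent dyadic annulus. Poincaré's inequality gives $\|\nabla\tilde\Pi\|_{L^2(\mathbb C)}\le C\sqrt\varepsilon$, with $C$ independent of $n$.

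Let $\mathcal C$ and $\mathcal B$ be the Cauchy and Beurling transforms. We look for
$$\Omega=\mathcal C\zeta+\overline{\mathcal C\zeta},$$
where $\zeta$ is a section of $V$ on $O_n$, extended by zero. Then $\partial_{\bar z}\Omega=\zeta+\overline{\mathcal B\zeta}$, and (III.4) becomes
$$\zeta+T\zeta=\tfrac14\,h\wedge\bar{\mathbf e},\qquad T\zeta:=\Pi\,\overline{\mathcal B\zeta}\quad\text{on }O_n .$$
On $O_n$ we have $\mathcal B\zeta=\Pi\mathcal B\zeta+[\mathcal B,\tilde\Pi]\zeta$. The conjugate of the first term lies in $\overline V\subset\ker\Pi$. Hence
$$T\zeta=\Pi\,\overline{[\mathcal B,\tilde\Pi]\zeta}.$$
By Theorem A.2, the real linear operator $T$ has norm at most $C\sqrt\varepsilon\le1/2$ on $L^s$ sections of $V$, for $s=4/3,2,4$. The Neumann series gives one solution $\zeta$ with $\|\zeta\|_s\le C\|h\|_s$ for all three exponents. The mapping properties of $\mathcal C$ in Theorem A.2 then give $\Omega\in W^{1,4}$ and (III.2).

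For the last assertion, $\Pi_k$ converges boundedly almost everywhere to the projection $\Pi$ associated with the limit frame, and $\|\nabla\Pi\|_2\le C\sqrt\varepsilon$. So the corresponding operator $T$ still has norm at most $1/2$. Any weak $L^2$ limit $\zeta$ of the $\zeta_k$ satisfies $\zeta=\Pi\zeta$ and $\zeta+T\zeta=0$, and hence vanishes. Thus $\Omega_k\rightharpoonup0$ in $W^{1,2}(D_1)$, and Rellich's theorem concludes the proof. $\square$

We now fix $\varepsilon$ and $n_0$ so that Lemmas II.2 and III.1 hold.

### III.2 The main estimate.

**Lemma III.2 [Discs and Necks].** *Let $\Phi$ be $(\delta,M)$-critical with $\mu_\Phi(O_n)\le\varepsilon$. Let $h$ and $\Omega$ be as in Lemma III.1, and put $[h]=\|h\|_2+M^{-1}\|h\|_\infty$.*

*i) If $n=\infty$ and $h$ vanishes outside $D_{1/4}$, then*
$$\Big|\int U\cdot h\Big|\le C\,\|\Omega\|_{L^4(D_1)}+C\delta\,[h].\tag{III.5}$$

*ii) If $n_0\le n<\infty$, $1\le i<l<n$, and $h$ vanishes outside $\bigcup_{i<j<l}Q_j$, then*
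$$\Big|\int U\cdot h\Big|\le C\,(\tilde u_i+\tilde u_l)\,\|h\|_2+C\delta\,[h],\tag{III.6}$$
*where $u_j=\|U\|_{L^2(Q_j)}$ and $\tilde u_i=\sum_{j=0}^n2^{-|i-j|/2}u_j$.*

**Proof of Lemma III.2.** In case ii), let $P=\{2^{-l}\le|z|\le2^{-i-1}\}$ and call $Q_i$ and $Q_l$ the *collars*. In case i), let $P=\overline{D_{1/4}}$, with the single collar $Q_1$. Beyond each collar lies a disc of $S^2$.

**Step 1. Construction of a global variation.** Let $\Omega_j$ be the mean of $\Omega$ on $Q_j$. By the Sobolev–Poincaré inequality,
$$\omega_j:=\Big(\frac1{|Q_j|}\int_{Q_j}|\Omega-\Omega_j|^4\Big)^{1/4}\le C\|\nabla\Omega\|_{L^2(Q_j)},\qquad\text{so}\quad\sum_j\omega_j^2\le C\|h\|_2^2.\tag{III.7}$$
Let $2\pi p\in\mathbb R^m$ be the period of the closed form $\Omega\,d\Phi$ around the origin. In case i), $p=0$. The form $(\Omega-\Omega_j)\,d\Phi$ has the same period. Averaging over the circles in $Q_j$ and using Lemma II.2 i), we get
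$$|p|\le C\,\ell_j\,\omega_j\qquad(1\le j<n).\tag{III.8}$$
On each collar $Q_j$ there is a map $v_j\in W^{2,4}$ of mean zero such that
$$dv_j=(\Omega-\Omega_j)\,d\Phi-p\,d\theta .$$

Choose a smooth radial function $0\le\eta\le1$, equal to $1$ near $P$ and to $0$ near the closed discs beyond the collars, with $|z||\nabla\eta|+|z|^2|\nabla^2\eta|\le C$. On $P$ define
$$\hat\Omega=\Omega,\qquad\alpha=-p\,d\theta .$$
On a collar $Q_j$ and on the disc beyond it, define
$$\hat\Omega=\Omega_j+\eta\,(\Omega-\Omega_j),\qquad\alpha=v_j\,d\eta-\eta\,p\,d\theta .$$
The form $\hat\Omega\,d\Phi+\alpha$ equals $\Omega\,d\Phi-p\,d\theta$ near $P$. It equals $d(\Omega_j\Phi+\eta v_j)$ on a collar and beyond. So it is closed on $S^2$, and hence equals $dw$ for some $w\in W^{2,4}\subset X$. This $w$ is represented by
$$\hat\Omega+\Theta\in Y,\qquad\Theta:=\alpha\,d\Phi^+,$$
and $\hat\Omega$ takes its values in $\mathfrak g$.

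**Step 2. Size of the variation.** Let $t_j=\|\Theta\|_{L^\infty(Q_j)}+\|\nabla\Theta\|_{L^2(Q_j)}$. We claim that
$$t_j\le C\omega_j\ \text{ on a collar},\qquad t_j\le C|p|/\ell_j\le C\omega_j\ \text{ if }Q_j\subset P.\tag{III.9}$$
These quantities are unchanged by dilations of the domain and of the target, so we may assume that $Q_j$ has outer radius $1$ and that $\ell_j=1$. By Lemma II.2 i), $d\Phi^+$ is then bounded in $L^\infty\cap W^{1,2}(Q_j)$. Therefore $t_j\le C(\|\alpha\|_\infty+\|\nabla\alpha\|_2)$, with norms on $Q_j$. On a collar we also have
$$\|v_j\|_\infty\le C\|\nabla v_j\|_4\le C\omega_j .$$
Together with (III.8), this proves (III.9).

By (III.2), (III.7) and (III.9),
$$\|\Theta\|_\infty+\|\nabla\Theta\|_2+\|\nabla\hat\Omega\|_2\le C\|h\|_2,\qquad\|\hat\Omega\|_\infty\le C\|h\|_\infty .$$
Since $(\hat\Omega+\Theta)^\circ=\Theta^\circ$, Definition II.1 gives $|dW_\Phi(w)|\le C\delta[h]$.

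**Step 3. Its effect on the energy.** By (III.1), the field $\partial_1\hat\Omega\,e_1+\partial_2\hat\Omega\,e_2$ equals $h$ on $P$. On a collar it equals $(\Omega-\Omega_j)(\partial_1\eta\,e_1+\partial_2\eta\,e_2)$, whose $L^2$ norm is at most $C\omega_j$. Elsewhere it vanishes.

The terms of (II.2) involving $\Theta$ contribute at most $Cu_jt_j$ on $Q_j$. Consequently
$$\Big|\int U\cdot h\Big|\le C\delta[h]+C\sum_{\text{collars}}u_j\,\omega_j+C\sum_{Q_j\subset P}u_j\,\frac{|p|}{\ell_j}.$$

In case i), $p=0$ and $u_1\omega_1\le C\|\Omega\|_{L^4(D_1)}$. This is (III.5).

In case ii), $\omega_i+\omega_l\le C\|h\|_2$, and $|p|\le C\|h\|_2\min(\ell_i,\ell_l)$ by (III.8). Lemma II.2 ii) then gives, for $i<j<l$,
$$|p|/\ell_j\le C\|h\|_2\,\big(2^{-|j-i|/2}+2^{-|j-l|/2}\big).$$
This proves (III.6). $\square$

## IV. The minmax procedure.

We shall apply Lemma III.2 with $h$ built from the truncation of $U$ at height $M$. So $M$ must be large enough for the truncation to lose almost no energy. We now show that such a weight is compatible with completeness.

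### IV.1 A complete Finsler structure.

Fix $\delta\in(0,1)$. In this section $|E|$ denotes the area of $E$ for $g_{S^2}$. For $\Phi\in\mathcal M$, let $K(\Phi)$ be the least $K\ge1$ such that the identity map $(S^2,g_\Phi)\to(S^2,g_{S^2})$ is $K$-quasiconformal and
$$\mu_\Phi(E)\le K|E|+\delta\qquad\text{for all Borel sets }E.\tag{IV.1}$$

The function $K$ is continuous on $\mathcal M$. Indeed, the maximal dilatation is continuous in the $C^1$ topology. If $\varrho$ is the density of $\mu_\Phi$, then (IV.1) means $\int(\varrho-K)_+\,dvol_{g_{S^2}}\le\delta$. This integral is continuous in $(\varrho,K)\in L^1\times\mathbb R$, decreases strictly in $K$ as long as it is positive, and tends to $0$ as $K\to\infty$.

By Theorem A.3 there is a continuous function $M:[1,\infty)\to[1/\delta,\infty)$ such that every $K$-quasiconformal homeomorphism $f$ of $S^2$ fixing $0,1,\infty$ satisfies
$$|E|\le(\beta_0+1)\,M(K)^{-2}\quad\Longrightarrow\quad K\,|f(E)|\le\delta.\tag{IV.2}$$
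To obtain it, choose a suitable value for each integer $K$ and take a continuous majorant of the resulting step function. Define
$$\|w\|_\Phi=|w(0)|+\inf\Big\{\|\Omega^\circ\|_\infty+\|d\Omega\|_{L^2(g_\Phi)}+\frac{\|\Omega\|_\infty}{M(K(\Phi))}\ :\ \Omega\text{ represents }w\text{ at }\Phi\Big\}.\tag{IV.3}$$

The expression in braces is a norm on $Y$, equivalent to the usual one and continuous in $\Phi$. Hence $\|\cdot\|_\Phi$ is equivalent to the norm of $X$. If $\Omega$ represents $w$ at $\Phi$, then
$$\Omega+(dw'-\Omega\,d\Phi')\,d\Phi'^{+}\tag{IV.4}$$
represents $w'$ at $\Phi'$. For $w'=w$, this matrix is $\Omega\,\big(\mathrm{Id}+(d\Phi-d\Phi')d\Phi'^+\big)$. Using this also with $\Phi$ and $\Phi'$ exchanged, we see that $\|w\|_{\Phi'}/\|w\|_\Phi\to1$ uniformly in $w\neq0$ as $\Phi'\to\Phi$. In particular, the dual norm $\|dW_\Phi\|_\Phi$ is continuous on $\mathcal M$.

**Lemma IV.1 [Completeness].** *Let $\Phi_t$, $0\le t<\tau<\infty$, be a $C^1$ path in $\mathcal M$ with $\|\dot\Phi_t\|_{\Phi_t}<1$. Then $\Phi_t$ converges in $\mathcal M$ as $t\to\tau$.*

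**Proof of Lemma IV.1.** In this proof $C$ depends only on $m$. After discarding an initial part of the path, we may assume that $\tau\le1$ is as small as we wish.

By (IV.4) and a partition of unity in $t$, there is a continuous path $\Omega_t\in Y$ representing $\dot\Phi_t$ for which the expression in braces in (IV.3) is less than $1$. Solve $\dot G_t=\Omega_tG_t$, $G_0=\mathrm{Id}$, in $Y$. Then $d\Phi_t=G_t\,d\Phi_0$.

Put $\sigma_t=\exp\big(\frac1m\int_0^t\operatorname{tr}\Omega_s\,ds\big)$. Differentiating $\log|G_tv|$ and using $|\Omega_t^\circ|\le1$, we find
$$e^{-1}\sigma_t|v|\le|G_tv|\le e\,\sigma_t|v|\qquad(v\in\mathbb R^m).\tag{IV.5}$$
Thus $g_{\Phi_t}$ is uniformly comparable to $\sigma_t^2g_{\Phi_0}$. In particular its dilatation stays bounded, and the $L^2$ norms of 1-forms for $g_{\Phi_t}$ and $g_{\Phi_0}$ are comparable. By (IV.5), conjugation by $G_t$ is uniformly bounded as well. The identity
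$$\partial_t\big(G_t^{-1}dG_t\big)=G_t^{-1}\,d\Omega_t\,G_t$$
therefore gives $\|G_t^{-1}dG_t\|_{L^2(g_{\Phi_0})}\le C\tau$.

Since $G_t$ maps the tangent plane of $\Phi_0$ to that of $\Phi_t$, we have, modulo vectors tangent to $\Phi_t$,
$$\partial_{ij}\Phi_t\equiv G_t\big(G_t^{-1}\partial_iG_t\;\partial_j\Phi_0+(\mathbb I_{\Phi_0})_{ij}\big).$$
The powers of $\sigma_t$ cancel in $|\mathbb I|^2dvol$. We obtain
$$\mu_{\Phi_t}(E)\le C\mu_{\Phi_0}(E)+C\tau^2\qquad\text{for all Borel sets }E.$$
Take $C\tau^2\le\delta/2$. Since $\mu_{\Phi_0}$ has an integrable density, (IV.1) holds for $\Phi_t$ with a constant independent of $t$. So $K(\Phi_t)$ is bounded, and hence so is $M(K(\Phi_t))$.

It follows that $\Omega_t$ is bounded in $Y$. Hence $G_t$ and $G_t^{-1}$ converge in $Y$. The point $\Phi_t(0)$ converges too, so $\Phi_t$ converges in $X$ to an immersion. $\square$

### IV.2 Almost critical immersions at the minmax level.

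**Lemma IV.2.** *For every $\delta\in(0,1)$ there are $M\ge1/\delta$ and a smooth conformal $(\delta,M)$-critical immersion $\Phi$ of $S^2$ such that*
$$|W(\Phi)-\beta_0|<\delta\qquad\text{and}\qquad\mu_\Phi(E)\le2\delta .$$
*Here $E$ is the set where the density of $|H|^2dvol_{g_\Phi}$ with respect to $dvol_{g_{S^2}}$ exceeds $M^2$.*

**Proof of Lemma IV.2.** We first claim that some $\Psi$ in the strip $\{|W-\beta_0|<\delta\}\subset\mathcal M$ satisfies $\|dW_\Psi\|_\Psi<\delta$.

Suppose not. Then each point of the strip has a neighbourhood in the strip on which one smooth map $w$ satisfies $\|w\|_\Psi<1$ and $dW_\Psi(w)<-\delta/2$. Add the open set $\{|W-\beta_0|>\delta/2\}$, with $w=0$. Take a locally finite, locally Lipschitz partition of unity subordinate to this cover of $\mathcal M$. We obtain a locally Lipschitz vector field $Z=\sum\chi_jw_j$, vanishing outside the strip, with
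$$\|Z(\Psi)\|_\Psi<1,\qquad dW(Z)\le0,\qquad dW(Z)\le-\delta/2\ \text{ where }|W-\beta_0|\le\delta/2 .$$
By Lemma IV.1, its flow $\varphi_t$ is defined for all $t\in\mathbb R$. The map $\varphi_2$ sends $\{W\le\beta_0+\delta/2\}$ into $\{W\le\beta_0-\delta/2\}$.

A compact piece of a trajectory has a neighbourhood that meets only finitely many supports of the $\chi_j$. Hence, locally in $(t,\Psi)$, the difference $\varphi_t(\Psi)-\Psi$ varies continuously in a finite dimensional space of smooth maps. So $\varphi_t$ restricts to a continuous flow on $\mathcal E$, and $\varphi_2$ preserves $\mathcal A$. Applying $\varphi_2$ to a set $A\in\mathcal A$ with $\sup_AW\le\beta_0+\delta/2$ contradicts the definition of $\beta_0$. This proves the claim.

By continuity and density we may take $\Psi$ smooth. Put $K=K(\Psi)$ and $M=M(K)$. Since $dW$ vanishes on constants, $\Psi$ is $(\delta,M)$-critical.

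By uniformization, $\Phi=\Psi\circ f$ is conformal for some orientation preserving diffeomorphism $f$ fixing $0,1,\infty$. This $f$ is $K$-quasiconformal. Chebyshev's inequality gives $|E|\le(\beta_0+1)M^{-2}$. By (IV.1) and (IV.2),
$$\mu_\Phi(E)=\mu_\Psi(f(E))\le K|f(E)|+\delta\le2\delta .\qquad\square$$

## V. The passage to the limit.

Let $\Lambda=4\beta_0+4$.

**Definition V.1.** A sequence $\Phi_k$ of smooth conformal immersions of $S^2$ is *good* if $\mu_{\Phi_k}(S^2)\le\Lambda$, if $\Phi_k$ is $(\delta_k,M_k)$-critical with $\delta_k\to0$ and $M_k\to\infty$, and if
$$\int_{\{|U_k|>M_k\}}|U_k|^2\,dx^2\longrightarrow0.\tag{V.1}$$
We write $\mu_k=\mu_{\Phi_k}$ and $\nu_k=|U_k|^2dx^2\le\mu_k$. $\square$

A good sequence stays good under translations and dilations of $\mathbb R^m$. It also stays good under the substitutions $z\mapsto b_k+r_kz$ with $0<r_k\le1$, since these replace $U_k$ by $r_kU_k(b_k+r_kz)$. We pass to subsequences without further mention.

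### V.1 The limiting immersions.

**Lemma V.1.** *Let $\Phi_k$ be good, with $\mu_k\rightharpoonup\mu$ as Radon measures on $\mathbb C$. Let $S$ be the finite set $\{b:\mu(\{b\})\ge\varepsilon\}$. After translations and dilations of $\mathbb R^m$, the maps $\Phi_k$ converge strongly in $W^{2,2}_{loc}(\mathbb C\setminus S)$ to a smooth conformal Willmore immersion $\xi$ with $\mu_\xi(\mathbb C\setminus S)\le\Lambda$. Moreover $U_k\to U_\xi$ in $L^2_{loc}(\mathbb C\setminus S)$.*

**Proof of Lemma V.1.** Each point of $\mathbb C\setminus S$ is the centre of a closed disc of radius at most $1$ and $\mu$-measure less than $\varepsilon$. For large $k$, this disc has $\mu_k$-measure less than $\varepsilon$.

By Lemma II.2 i) and the connectedness of $\mathbb C\setminus S$, we can normalize $\Phi_k$ so that $\lambda_k$ is bounded in $L^\infty_{loc}$ and $\Phi_k$ is bounded in $W^{2,2}_{loc}$ on this set. Then $\Phi_k\rightharpoonup\xi$ and $\nabla\Phi_k\to\nabla\xi$ almost everywhere. So $\xi$ is conformal with locally bounded $\lambda$, and
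$$U_k=\tfrac12e^{-\lambda_k}\Delta\Phi_k\rightharpoonup U:=\tfrac12e^{-\lambda}\Delta\xi\qquad\text{in }L^2_{loc}.$$
In Steps 1 and 3 we work on one of the above discs, rescaled to $D_1$. Let $\pi_k$ be the projection onto the normal space of $\Phi_k$. It converges boundedly almost everywhere.

**Step 1. Strong convergence.** Put
$$h_k=\mathbf 1_{D_{1/4}}\,\pi_k\big(U_k\mathbf 1_{\{|U_k|\le M_k\}}-U\,\mathbf 1_{\{|U|\le M_k\}}\big).$$
Then $[h_k]\le C$. By (V.1) and since $M_k\to\infty$, the difference $h_k-\mathbf 1_{D_{1/4}}\pi_k(U_k-U)$ tends to $0$ in $L^2$. Hence $h_k\rightharpoonup0$, and $\Omega_k\to0$ in $L^4$ by Lemma III.1. As $U_k$ is normal, (III.5) gives
$$\int_{D_{1/4}}U_k\cdot(U_k-U)=\int U_k\cdot h_k+o(1)\longrightarrow0 .$$
Thus $U_k\to U$ in $L^2_{loc}(\mathbb C\setminus S)$. It follows that $\Delta\Phi_k=2e^{\lambda_k}U_k$ converges in $L^2_{loc}$, so $\Phi_k\to\xi$ strongly in $W^{2,2}_{loc}$. Fatou's lemma gives the bound on $\mu_\xi$.

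**Step 2. The equation.** Let $w$ be smooth on $S^2$, with $dw$ compactly supported in $\mathbb C\setminus S$. Its representatives $dw\,d\Phi_k^+$ are bounded in $Y$, so $dW_{\Phi_k}(w)\to0$. By Step 1, $H_k$ and $F_k$ converge in $L^1_{loc}$ to the corresponding quantities $H$ and $F$ of $\xi$. Passing to the limit in (II.1), we find that $\xi$ solves
$$\Delta H=\operatorname{div}F,\qquad\Delta\xi=|\nabla\xi|^2H\tag{V.2}$$
in the sense of distributions. Here $F$ is quadratic in $\nabla^2\xi$, with coefficients smooth in $\nabla\xi$.

**Step 3. Regularity.** Let $h:D_{1/4}\to\mathbb R^m$ be bounded and measurable. Apply (III.5) and the first inequality of (III.2) to $\pi_kh$, and let $k\to\infty$. We obtain
$$\Big|\int U\cdot h\Big|\le C\|h\|_{4/3}.$$
Hence $U\in L^4_{loc}$ and $\xi\in W^{2,4}_{loc}$. Then $F\in L^2_{loc}$, so (V.2) gives $H\in W^{1,2}_{loc}$, and therefore $\xi\in W^{2,s}_{loc}$ for all $s<\infty$.

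If $\xi\in W^{j,s}_{loc}$ for all $s<\infty$, with $j\ge2$, then $F\in W^{j-2,s}_{loc}$, $H\in W^{j-1,s}_{loc}$ and $\xi\in W^{j+1,s}_{loc}$ for all $s<\infty$. So $\xi$ is smooth, and it is Willmore by Step 2. $\square$

**Remark V.1.** In Step 2, $w$ may take different constant values near different punctures. Hence the flux of $\nabla H-F$ around each puncture, which is the first residue of $\xi$ up to a constant factor, vanishes. We make no such claim for the inverted surface. $\square$

### V.2 The neck regions.

**Lemma V.2 [No Neck Energy].** *Let $\Phi_k$ be good, and let $\mu_k(O_{n_k})\le\varepsilon$ for integers $n_k\to\infty$. Then, for every integer $L\ge1$,*
$$\limsup_{k\to\infty}\sum_{L<j<n_k-L}\nu_k(Q_j)\le C\,L^{-1/2}.$$

**Proof of Lemma V.2.** By Young's convolution inequality, $\sum_i\tilde u_i^2\le C\sum_ju_j^2\le C$. So for each large $k$ there are $i\in[1,L]$ and $l\in[n_k-L,n_k-1]$ with $\tilde u_i+\tilde u_l\le CL^{-1/2}$.

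Apply (III.6) to the restriction of $U_k\mathbf 1_{\{|U_k|\le M_k\}}$ to $\bigcup_{i<j<l}Q_j$. This field has $[h]\le C$. In view of (V.1),
$$\sum_{i<j<l}\nu_k(Q_j)\le CL^{-1/2}+o(1).\qquad\square$$

### V.3 The energy identity.

A *bubble* of a good sequence $\Phi_k$ is a limit $\xi$ given by Lemma V.1 for a sequence $\Phi_k(b_k+r_kz)$ with $0<r_k\le1$.

**Lemma V.3.** *Let $\Phi_k$ be good, with $\mu_k\rightharpoonup\mu$ and $\nu_k\rightharpoonup\nu$ on $\mathbb C$. Then $\nu(\mathbb C)$ is the sum of the Willmore energies of finitely many bubbles. Compact subsets of their domains correspond to eventually disjoint subsets of $\mathbb C$.*

**Proof of Lemma V.3.** We argue by induction on an integer $j\ge2$ such that all atoms of $\mu$ have mass less than $j\varepsilon/2$. Lemma V.1 gives a bubble $\xi$ with
$$\nu(\mathbb C)=W(\xi)+\sum_{b\in S}\nu(\{b\}).$$
If $j=2$, then $S$ is empty and we are done.

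Otherwise let $b\in S$ and $q=\mu(\{b\})\ge\varepsilon$. It suffices to find $b_k\to b$ and $r_k\to0$ such that the limit measures $\mu',\nu'$ of the good sequence $\Phi_k(b_k+r_kz)$ satisfy
$$\mu'(\{z\})\le q-\varepsilon/2\ \text{ for all }z\in\mathbb C,\qquad\nu'(\mathbb C)=\nu(\{b\}).\tag{V.3}$$
The induction hypothesis then applies to that sequence. Disjointness holds because compact parts of its bubbles shrink to the point $b\in S$.

After a fixed translation and rescaling, we may assume that $b=0$ and $\mu(\overline{D_2}\setminus\{0\})<\varepsilon/2$. The function $r\mapsto\max_{|c|\le1}\mu_k(D_r(c))$ is continuous and vanishes at $r=0$. For each fixed $r>0$, its lower limit as $k\to\infty$ is at least $q$. Hence there are $r_k\to0$ and $|b_k|\le1$ with
$$\mu_k(D_{r_k}(b_k))=\max_{|c|\le1}\mu_k(D_{r_k}(c))=q-\varepsilon/2 .$$
Any limit point of $b_k$ is an atom of $\mu$ of mass at least $\varepsilon/2$, so $b_k\to0$. By maximality, every open unit disc has $\mu'$-measure at most $q-\varepsilon/2$. This is the first half of (V.3).

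Next,
$$\limsup_{k\to\infty}\mu_k\big(D_1(b_k)\setminus D_{r_k}(b_k)\big)\le\mu(\overline{D_2})-q+\varepsilon/2<\varepsilon .$$
So Lemma V.2 applies to $\Phi_k(b_k+z)$, with $n_k$ the largest integer such that $2^{-n_k-1}\ge r_k$. Letting $\rho\to0$ outside a countable set, we get
$$\nu(\{0\})-\nu'(\mathbb C)=\lim_{\rho\to0}\ \lim_{k\to\infty}\nu_k\big(D_\rho(b_k)\setminus D_{r_k/\rho}(b_k)\big)=0 .$$
This completes (V.3) and the proof. $\square$

**Proof of Theorem I.1.** Let $\Phi_k$ be given by Lemma IV.2 with $\delta=1/k$. We may assume that $\mu_k$ converges as measures on $S^2$. The conclusions of that lemma are invariant under rotations of $S^2$, so we may also assume that $\infty$ is not an atom of the limit.

Since $g_{S^2}\le|dz|^2$, the set $\{|U_k|>M_k\}$ lies in the set $E$ of Lemma IV.2. So the sequence is good. No mass of $\nu_k\le\mu_k$ escapes to $\infty$, and therefore $\nu(\mathbb C)=\beta_0$. Lemmas V.1 and V.3 now give (I.1) and the bubble tree convergence, with $\infty$ included in each $S_i$.

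It remains to invert the bubbles. Fix $i$ and let $\Psi_k=T_k^i\circ\Phi_k\circ f_k^i$. Consider the unit balls centred at the points of $(4\mathbb Z)^m$ of norm at most $R$, where $R\ge1$. Their number is of order $R^m$. By Theorem A.4, at most $CR^2$ of them meet $\Psi_k(S^2)$. Since $m\ge3$, a subsequence of $\Psi_k$ avoids a fixed unit ball.

Let $\iota$ be the inversion in the boundary of this ball. The immersions $\iota\circ\Psi_k$ lie in the closed ball and have the same Willmore energies as $\Psi_k$. By Theorem A.4 and the Gauss–Bonnet formula, their areas and their integrals $\int|\mathbb I|^2$ are bounded. By Fatou's lemma, both quantities are finite for $\hat\xi_i=\iota\circ\xi_i$.

The map $\hat\xi_i$ is Willmore outside $S_i$ by conformal invariance. By Theorem A.5, it extends to a branched conformal immersion of $S^2$, and $W(\xi_i)=W(\hat\xi_i)-4\pi N_i$ for an integer $N_i\ge0$. Summing over $i$ gives (I.2). $\square$

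**Proof of Corollary I.1.** If $\beta_0=4\pi$, the round sphere gives the conclusion. Otherwise take $\delta<\beta_0-4\pi$. Admissibility was used only to know that the map $\varphi_2$ in Lemma IV.2 preserves $\mathcal A$. The flow $\varphi_t$ now fixes the round spheres. It restricts to a continuous flow on the $C^2$ immersions, by the argument given there for $\mathcal E$. Hence it preserves each homotopy class of eversions, and the proof of Theorem I.1 applies. $\square$

## VI. Appendix

We state the results quoted above.

**Theorem A.1** (Müller–Šverák [MS], in the form of [KL, Corollary 2.5]). *If $\Phi:D_1\to\mathbb R^m$ is a conformal $W^{2,2}$ immersion with $\mu_\Phi(D_1)\le1$, then*
$$\|\lambda\|_{L^\infty(D_{1/2})}+\|\nabla\lambda\|_{L^2(D_{1/2})}\le C\big(1+\|\lambda\|_{L^1(D_1)}\big).$$

**Theorem A.2** ([AIM, Chapter 4]; Coifman–Rochberg–Weiss [CRW]). *Let $\mathcal C\zeta=\frac1{\pi z}*\zeta$ and $\mathcal B=\partial_z\mathcal C$, so that $\partial_{\bar z}\mathcal C\zeta=\zeta$. For $1<s<\infty$, the operator $\mathcal B$ is bounded on $L^s(\mathbb C)$, and $\mathcal C:L^s(D_1)\to W^{1,s}(D_1)$ is bounded. Moreover, for every function $b$ with $\nabla b\in L^2(\mathbb C)$,*
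$$\|[\mathcal B,b]\|_{L^s\to L^s}\le C_s\|b\|_{BMO}\le C_s'\|\nabla b\|_{L^2(\mathbb C)}.$$

**Theorem A.3** (area distortion, due to Bojarski, with sharp exponent by Astala; see [AIM, Chapter 13]). *For each $K\ge1$ there are $C_K,\alpha_K>0$ such that every $K$-quasiconformal homeomorphism $f$ of $S^2$ fixing $0,1,\infty$ satisfies $|f(E)|\le C_K|E|^{\alpha_K}$ for all Borel sets $E$. Areas are spherical.*

**Theorem A.4** (Simon [Si, §1]). *There are constants $c,C>0$ such that the following holds for every closed immersed surface in $\mathbb R^m$, counted with multiplicity. Its area in any ball of radius $R$ is at most $CR^2W$. In any unit ball centred on the surface, the sum of its area and its Willmore energy is at least $c$.*

**Theorem A.5** (Kuwert–Li [KL, Theorem 3.1 and formula (3.1)]). *Let $\hat\xi$ be a smooth conformal immersion of $S^2$ minus a finite set, with finite area and $\int|\mathbb I|^2dvol<\infty$. Then $\hat\xi$ extends to a branched conformal $W^{2,2}$ immersion of $S^2$. In a coordinate centred at any point, $\lambda=(\vartheta-1)\log|z|+O(1)$ for an integer multiplicity $\vartheta\ge1$. If $\iota$ is an inversion with centre $x_0$, then*
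$$W(\iota\circ\hat\xi)=W(\hat\xi)-4\pi\sum_{\hat\xi(b)=x_0}\vartheta(b).$$

Theorems A.4 and A.5 are needed only to pass from (I.1) to (I.2).
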